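# Multiranks are a complete invariant of multiparameter persistent homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chindris, Kang and Kline proved that multiranks, the Jordan types on two slices, determine persistence modules over finite zigzag posets. We prove that they determine persistent homology over $\mathbb R^d$ for every $d\ge2$, and we prove a Lipschitz converse to their stability theorem. We also classify the finite posets on which multiranks of antichains are complete. Finally, we disprove Thomas's multirank conjecture for finite posets, and determine exactly when its antichain version holds.

## 1. Introduction

Let $K$ be a field with prime field $k$. A *module* over a poset $P$ is a functor $M$ from $P$ to finite-dimensional $K$-vector spaces, with structure maps $M_{yx}:M_x\to M_y$. It is *defined over $k$* if $M\cong K\otimes_kM_0$ for a module $M_0$ with coefficients in $k$. This is automatic if $K=\mathbb Q$ or $\mathbb F_p$. Over every field it holds for the persistent homology of a filtered space, and for the *linearization* $K[B]$ of a functor $B$ from $P$ to finite sets.

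As in [CKK], a *slice* is any finite subset of $P$. For disjoint slices $S,T$, the *multirank* $\operatorname{mr}_M(S,T)$, introduced by Thomas [T], is the rank of the map
$$\bigoplus_{s\in S}M_s\longrightarrow\bigoplus_{t\in T}M_t\tag{1}$$
whose $(t,s)$ block is $M_{ts}$ if $s<t$ and $0$ otherwise. For pairwise disjoint slices $\mathcal S=(S_1,\dots,S_m)$, the maps (1) between consecutive slices form a nilpotent operator $\mathbf T_{M,\mathcal S}$. Its Jordan type is the *Jordan type of $M$ at $\mathcal S$*.

For $P=\mathbb R^d$, write $x+\varepsilon=x+(\varepsilon,\dots,\varepsilon)$. Composing (1) with structure maps gives a map $\bigoplus M_{s-\varepsilon}\to\bigoplus M_{t+\varepsilon}$. For $j\ge1$, let $\ell_M(S,T;j)$ be the supremum of the $\varepsilon>0$ for which this map has rank at least $j$. Put
$$D(M,N)=\sup_{S,T,j}\,|\ell_M(S,T;j)-\ell_N(S,T;j)|,$$
with $\sup\emptyset=0$ and $|\infty-\infty|=0$. The numbers $\ell_M$ are values of the degree-one, two-slice landscapes of [CKK].

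### Previous results

* Multiranks and pointwise dimensions determine modules over finite zigzag posets [CKK, Theorem 1]. Only antichain slices are needed. The three-element case is due to Kim and Moore [KM].
* Thomas conjectured that multiranks determine linearizations over every finite poset ([T, 3.2.12], as stated in [CKK, §3]). The preceding theorem proves this for zigzags.
* The landscape and erosion distances at $\mathcal S$ are bounded by the interleaving distance $d_I$ [CKK, Theorem 2]. Thus
$$D(M,N)\le\sup_{\mathcal S}d_L(M,N)_{\mathcal S}\le\sup_{\mathcal S}d_E(M,N)_{\mathcal S}\le d_I(M,N).\tag{2}$$
* For the classical rank invariant, Vipond [V] proved a local converse to stability: near a fixed finitely presented module, $d_I$ is at most $34$ times the matching distance. No global version exists, because the rank invariant is incomplete.

Ranks of block matrices with *freely chosen coefficients and repeated indices* determine modules over finite posets, by a theorem of Auslander [A, B]. See [AL] for explicit formulas for interval multiplicities. A multirank has neither freedom, since its matrix is dictated by the order. To my knowledge, completeness of multiranks had not been proved beyond zigzags, and Thomas's conjecture was open.

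### New results

Write $x\ll y$ if $x_i<y_i$ for all $i$. An $\mathbb R^d$-module is *upper semicontinuous* if $M_x\to\lim_{y\gg x}M_y$ is an isomorphism for every $x$. Finitely presented modules have this property.

**Theorem A (completeness).** *Let $d\ge2$, and let $M,N$ be $\mathbb R^d$-modules defined over $k$. Suppose that $\operatorname{mr}_M=\operatorname{mr}_N$ or that $D(M,N)=0$. Then $d_I(M,N)=0$. If $M$ and $N$ are upper semicontinuous, for example finitely presented, then $M\cong N$.*

**Theorem B (inverse stability).** *Let $d\ge2$, and let $M,N$ be $\mathbb R^d$-modules defined over $k$. Suppose $M$ has a finite presentation whose grades take at most $n$ values in each coordinate. Then*
$$d_I(M,N)\le(4n+1)\,D(M,N).$$
*If, in each coordinate, distinct values differ by more than $4D(M,N)$, then $d_I(M,N)\le5D(M,N)$.*

*Linear growth in $n$ is necessary. For each $n\ge2$ there are such $M,N$ with $d_I(M,N)\ge(n-1)/2$ and $d_E(M,N)_{\mathcal S}\le1$ for all $\mathcal S$.*

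The module $N$ need not be finitely presented or close to $M$. So the four distances in (2) are equivalent, with a constant depending only on $M$.

For finite posets we use the following terms.

* A *zigzag* is a poset whose Hasse diagram is a path.
* A *bipath* is a poset whose Hasse diagram is a cycle with a single maximal element.
* A *bouquet* is a poset with a greatest element $v$ such that each component of $P\setminus\{v\}$ is a zigzag with a least element.

Every bipath is a bouquet. As in [CKK], the dimensions $\dim M_x$ are counted among the invariants on a finite poset.

**Theorem C.** *Multiranks of antichains determine all modules over a finite poset $P$ if and only if every component of $P$ is a zigzag or a bipath.*

**Theorem D.** *Over every field, Thomas's conjecture fails on a four-element poset, even with arbitrary slices. Multiranks of antichains determine all linearizations over a finite poset $P$ if and only if every component of $P$ is a zigzag or a bouquet.*

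Both classifications are unchanged if one uses the Jordan types at all sequences of antichains. We do not classify the finite posets on which multiranks of arbitrary slices are complete. Section 7 shows that the hypotheses of Theorem A are needed.

The main step is Proposition 3. By inserting auxiliary points of $\mathbb R^d$, one can simulate arbitrary integer coefficients inside a multirank.

## 2. Graded matrices

A *graded matrix* $A$ over $P$ is a finite scalar matrix $(a_{ij})$ with row grades $t_i\in P$ and column grades $s_j\in P$, such that $a_{ij}=0$ unless $s_j\le t_i$. Grades may repeat. Put
$$A(M)=(a_{ij}M_{t_is_j}):\bigoplus_jM_{s_j}\to\bigoplus_iM_{t_i},\qquad\rho_A(M)=\operatorname{rank}A(M).$$
We have $(AB)(M)=A(M)B(M)$ when the grades match. Let $Z_{T,S}$ have $(t,s)$ entry $1$ if $s\le t$ and $0$ otherwise. Then $\operatorname{mr}_M(S,T)=\rho_{Z_{T,S}}(M)$, and for $r\ge1$,
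$$\operatorname{rank}\mathbf T_{M,\mathcal S}^{\,r}=\sum_i\rho_{Z_{S_{i+r},S_{i+r-1}}\cdots Z_{S_{i+1},S_i}}(M).\tag{3}$$
These ranks and the dimensions determine the Jordan type.

Let $C_A$ be the module with a generator $e_j$ at each $s_j$ and a relation $\sum_ja_{ij}e_j$ at each $t_i$. Then $\operatorname{Hom}(C_A,M)=\ker A(M)$, so
$$\dim\operatorname{Hom}(C_A,M)=\sum_j\dim M_{s_j}-\rho_A(M).\tag{4}$$

**Auslander's theorem** [A, B]. *Finite-dimensional modules $M,N$ over a finite-dimensional algebra are isomorphic if $\dim\operatorname{Hom}(X,M)=\dim\operatorname{Hom}(X,N)$ for all finite-dimensional modules $X$.*

**Lemma 1.** *Let $P$ be countable, and let $M,N$ be $P$-modules defined over $k$. If $\rho_A(M)=\rho_A(N)$ for every graded matrix $A$ with entries in $k$, then $M\cong N$.*

*Proof.* Ranks are invariant under field extension, so we may assume $K=k$. The $1\times1$ identity matrices give the pointwise dimensions. Every module over a finite poset is some $C_A$. Hence (4) and Auslander's theorem give $M|_F\cong N|_F$ for every finite $F\subseteq P$.

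Let $F\subseteq F'$ be finite. We claim that if an isomorphism $f:M|_F\to N|_F$ extends to a morphism $f'$ on $F'$, then it extends to an isomorphism on $F'$. Choose any isomorphism $g$ on $F'$, and let $R$ be the image of $\operatorname{End}(M|_{F'})\to\operatorname{End}(M|_F)$. The element $(g^{-1}f')|_F$ is a unit of $R$, because its inverse is a polynomial in it. Units lift along surjections of finite-dimensional algebras, since modulo radicals such a surjection is a projection onto a direct factor. Lift this unit to an automorphism $e$ of $M|_{F'}$. Then $ge$ extends $f$, proving the claim.

Exhaust $P$ by finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$. Call an isomorphism on $F_j$ *good* if it extends to a morphism on every later $F_m$. The empty isomorphism is good.

Let $f$ be good on $F_j$. The images of $\operatorname{Hom}(M|_{F_m},N|_{F_m})$ in $\operatorname{Hom}(M|_{F_{j+1}},N|_{F_{j+1}})$ decrease with $m$, so they are constant from some $m$ on. Extend $f$ to an isomorphism on that $F_m$, and restrict it to $F_{j+1}$. The result is good and extends $f$. The union of these successive extensions is an isomorphism $M\cong N$. ∎

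## 3. Simulating arbitrary coefficients

Let $d\ge2$ and $G=G_1\times\dots\times G_d$, where each $G_i\subseteq\mathbb R$ is open. A finite family of points is *generic* if, for each $i$, its members have pairwise distinct $i$-th coordinates. A graded matrix is generic if the family of all its row and column grades is generic. Write $(s,t)=\{u:s<u<t\}$.

For a finite poset $V$, put
$$\chi(V)=\sum_{r\ge0}(-1)^r\,\#\{v_0<\dots<v_r\text{ in }V\}.$$
This is additive on unions of mutually incomparable sets. An antichain with $r\ge0$ elements has $\chi=r$. A two-element antichain placed below an $r$-element antichain has $\chi=2+r-2r=2-r$. Since $d\ge2$, both posets embed generically in every nonempty open subset of $\mathbb R^d$. So every integer is $\chi(V)$ for a generic $V$ in any such subset.

**Lemma 2.** *Let $S,T\subset G$ be finite and disjoint, with $S\cup T$ generic. Prescribe an integer $b_{ts}$ for each pair $s\in S$, $t\in T$ with $s<t$. There is a finite $U\subset G\setminus(S\cup T)$ such that $S\cup T\cup U$ is generic and $\chi(U\cap(s,t))=b_{ts}$ for all these pairs.*

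*Proof.* Start with $U=\emptyset$, and treat the pairs in nondecreasing order of $t_2-s_1$, where subscripts denote coordinates. For the current pair, consider the open box
$$\Omega=(s_1,s_1+\eta)\times(t_2-\eta,t_2)\times\prod_{i\ge3}(s_i,s_i+\eta).$$
For small $\eta>0$ it lies in $G\cap(s,t)$ and has two further properties.

First, each point of $\Omega$ is incomparable with each existing $u\in U\cap(s,t)$. Indeed, genericity gives $u_1>s_1$ and $u_2<t_2$. So $u_1>s_1+\eta$ and $u_2<t_2-\eta$ for small $\eta$.

Second, $\Omega$ misses $(s',t')$ for every pair already treated. For small $\eta$, if $\Omega$ meets $(s',t')$ then $s'_1\le s_1$ and $t'_2\ge t_2$. For a pair other than the current one, genericity makes one of these inequalities strict. Then $t'_2-s'_1>t_2-s_1$, so that pair comes later.

Add to $U$ a set $V\subset\Omega$ with $\chi(V)=b_{ts}-\chi(U\cap(s,t))$, perturbed so that the whole family stays generic. By the first property, the current pair now has the required value. By the second, the earlier values are unchanged. ∎

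**Proposition 3.** *Let $A$ be a generic graded matrix with integer entries and grades in $G$. There are disjoint slices $S',T'\subset G$, and finitely many pairs $u^-<u^+$ in $G$, such that every $\mathbb R^d$-module $M$ satisfies*
$$\rho_A(M)=\operatorname{mr}_M(S',T')-\sum_u\operatorname{mr}_M(\{u^-\},\{u^+\}).$$

*Proof.* Let $S$ and $T$ be the sets of column and row grades, and write $A=(a_{ts})$. Take $U$ from Lemma 2 with $b_{ts}=1-a_{ts}$. For $u\in U$ put $u^\pm=u\pm\eta$. Choose $\eta>0$ so that these points lie in $G$ and $2\eta$ is smaller than every difference between corresponding coordinates of distinct points of $S\cup T\cup U$.

Put $S'=U^-\cup S$ and $T'=U^+\cup T$. These sets are disjoint. As scalar matrices,
$$Z_{T',S'}=\begin{pmatrix}Z_{U,U}&Z_{U,S}\\ Z_{T,U}&Z_{T,S}\end{pmatrix}.$$
The matrix $Z_{U,U}$ has inverse
$$\mu=\sum_{r\ge0}(-1)^r(Z_{U,U}-I)^r.$$
This is Hall's chain formula for the Möbius function; see [R]. It shows that the $(u,u')$ entry of $\mu$ vanishes unless $u'\le u$. It also shows that the $(t,s)$ entry of $Z_{T,U}\,\mu\,Z_{U,S}$ is the signed count of chains $s<u_0<\dots<u_r<t$ with all $u_i\in U$. That count is $\chi(U\cap(s,t))$ if $s<t$, and $0$ otherwise. Therefore
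$$Z_{T,S}-Z_{T,U}\,\mu\,Z_{U,S}=A.$$

Set
$$L=\begin{pmatrix}\mu&0\\-Z_{T,U}\,\mu&I\end{pmatrix},\qquad R=\begin{pmatrix}I&-\mu Z_{U,S}\\0&I\end{pmatrix}.$$
Grade the rows and columns of $L$ by $T'$, and those of $R$ by $S'$. By the choice of $\eta$, both are graded matrices. They are unitriangular with respect to linear extensions of $T'$ and $S'$, so $L(M)$ and $R(M)$ are invertible. Finally,
$$L\,Z_{T',S'}\,R=\begin{pmatrix}I&0\\0&A\end{pmatrix}.$$
The upper left block has column grades $U^-$ and row grades $U^+$, so on $M$ it is $\bigoplus_uM_{u^+u^-}$. Taking ranks proves the formula. ∎

## 4. Proofs of Theorems A and B

To handle nongeneric grades we discard the ephemeral part of a module, in the spirit of [CCS, BGS]. For an $\mathbb R^d$-module $M$, define submodules $I,J$ and a subquotient $M^\circ$ by
$$I_x=\sum_{y\ll x}\operatorname{im}M_{xy},\qquad J_x=\bigcap_{z\gg x}\ker M_{zx},\qquad M^\circ=I/(I\cap J).$$
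For $y\ll x\ll z$, the structure maps induce natural maps
$$M_y\to M^\circ_x\to M_z.\tag{5}$$
They give an $\varepsilon$-interleaving for every $\varepsilon>0$, so $d_I(M,M^\circ)=0$.

Since $M_x$ is finite-dimensional, the first map in (5) is surjective and the second is injective when $y,z$ are close to $x$. It follows that $(M^\circ)^\circ=M^\circ$, and that forming $M^\circ$ commutes with field extension.

Let $A'$ be obtained from a graded matrix $A$ by moving every column grade down and every row grade up, by sufficiently small positive amounts in each coordinate. Then $A'(M)$ is $A(M^\circ)$ preceded by a surjection and followed by an injection. Hence
$$\rho_{A'}(M)=\rho_A(M^\circ).\tag{6}$$

**Proposition 4.** *Let $G$ be as in Section 3. Let $M,N$ be defined over $k$, with equal multiranks on all disjoint slices in $G$. Then $M^\circ$ and $N^\circ$ have isomorphic restrictions to $Q=G\cap\mathbb Q^d$. If every open interval of length $\varepsilon$ meets each $G_i$, then $d_I(M,N)\le\varepsilon$.*

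*Proof.* Let $A$ have entries in $k$ and grades in $Q$. After multiplying by a nonzero scalar, we may represent its entries by integers. Choose a generic $A'$ with grades in $G$ such that (6) holds for both modules. Proposition 3 gives $\rho_{A'}(M)=\rho_{A'}(N)$, so $\rho_A(M^\circ)=\rho_A(N^\circ)$. Lemma 1 now gives an isomorphism $\theta:M^\circ|_Q\to N^\circ|_Q$.

Under the last hypothesis, each box $[x,x+\varepsilon]$ contains some $g\in Q$. Define
$$f_x=N^\circ_{x+\varepsilon,g}\,\theta_g\,M^\circ_{gx}.$$
The set $Q$ is closed under coordinatewise minimum $\wedge$. Comparing two choices $g,h$ with $g\wedge h$ shows that $f_x$ is independent of the choice. If $x\le y$ have choices $g,h$, then $g\wedge h$ is a choice for $x$ lying below $h$. Hence $f$ is natural.

Define a morphism in the other direction using $\theta^{-1}$. Every choice for $x$ lies below every choice for $x+\varepsilon$, so both composites are the $2\varepsilon$-shift maps. Thus $d_I(M,N)=d_I(M^\circ,N^\circ)\le\varepsilon$. ∎

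Write $A^\varepsilon$ for $A$ with its column grades lowered by $\varepsilon$ and its row grades raised by $\varepsilon$. The number $\rho_{A^\varepsilon}(M)$ is nonincreasing in $\varepsilon\ge0$. For $Z=Z_{T,S}$,
$$\ell_M(S,T;j)=\sup\{\varepsilon>0:\rho_{Z^\varepsilon}(M)\ge j\}.$$

**Proof of Theorem A.** If $\operatorname{mr}_M=\operatorname{mr}_N$, apply Proposition 4 with $G=\mathbb R^d$. Suppose instead that $D(M,N)=0$. By (6), $\operatorname{mr}_{M^\circ}(S,T)$ is the number of $j$ with $\ell_M(S,T;j)>0$. So $\operatorname{mr}_{M^\circ}=\operatorname{mr}_{N^\circ}$, and we apply Proposition 4 to $M^\circ,N^\circ$. In both cases $d_I(M,N)=0$ and $M^\circ|_{\mathbb Q^d}\cong N^\circ|_{\mathbb Q^d}$.

The maps (5) induce isomorphisms, natural in $x$,
$$\lim_{y\gg x}M_y\;\cong\lim_{q\in\mathbb Q^d,\ q\gg x}M^\circ_q.$$
If $M$ is upper semicontinuous, the left side is $M_x$. So $M$ is determined by $M^\circ|_{\mathbb Q^d}$, and likewise for $N$. ∎

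**Proof of Theorem B.** We may assume $D(M,N)<\infty$. Fix $\delta>D(M,N)$, and put $N'_x=\operatorname{im}(N_{x-\delta}\to N_{x+\delta})$. The module $N'$ is defined over $k$ and is $\delta$-interleaved with $N$. It satisfies $\rho_A(N')=\rho_{A^\delta}(N)$ for every $A$.

Let $Z=Z_{T,S}$. If $\rho_{Z^{2\delta}}(M)\ge j$, then $\ell_N(S,T;j)>\delta$. If $\rho_{Z^\delta}(N)\ge j$, then $\ell_M(S,T;j)>0$. Hence
$$\rho_{Z^{2\delta}}(M)\le\rho_Z(N')\le\rho_Z(M).\tag{7}$$

Let $C_i$ be the set of $i$-th coordinates of the grades in the presentation of $M$, and put
$$G_i=\{a\in\mathbb R:\operatorname{dist}(a,C_i)>2\delta\}.$$
For $x\in G$, the maps $M_{x-2\delta}\to M_x\to M_{x+2\delta}$ are isomorphisms. So the outer terms of (7) agree for $S,T\subset G$. Thus $M$ and $N'$ have equal multiranks in $G$.

The complement of $G_i$ has measure at most $4n\delta$. Proposition 4 gives $d_I(M,N')\le4n\delta$, so $d_I(M,N)\le(4n+1)\delta$. If distinct points of each $C_i$ are more than $4\delta$ apart, the complement of $G_i$ consists of disjoint closed intervals of length $4\delta$. The bound then improves to $5\delta$. Letting $\delta$ decrease to $D(M,N)$ proves both inequalities.

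For the last assertion, let $\bar N$ be the $\mathbb R$-module with bars $[i,\infty)$ for $i=0,\dots,n-1$. Let $\bar M$ have these bars and the additional bar $[0,n-1)$. Let $M,N$ be their pullbacks along $\pi(x)=\min_ix_i$. These have presentations with grades $(i,\dots,i)$, $0\le i\le n-1$.

All structure maps of $N$ are injective, so any morphism from $M$ to a shift of $N$ kills the additional summand. An $\varepsilon$-interleaving therefore requires $2\varepsilon\ge n-1$.

For real $s\le t$, we have
$$\operatorname{rank}\bar M_{t+1,s-1}\le\operatorname{rank}\bar N_{ts},\qquad\operatorname{rank}\bar N_{t+1,s-1}\le\operatorname{rank}\bar M_{ts}.\tag{8}$$
The second inequality is clear. For the first, if the additional bar contributes then $0\le s-1<n-1$, so an infinite bar is born in $(s-1,s]$.

Over $\mathbb R$, invertible graded row and column operations reduce any graded matrix $A$ to one with at most one nonzero entry in each row and column. To do this, take a nonzero row of least grade, pivot on its nonzero entry of greatest column grade, and repeat. The same operations are valid for $A^1$.

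Summing (8) over the pivots, and using $\pi(x\pm1)=\pi(x)\pm1$, gives
$$\rho_{A^1}(M)\le\rho_A(N),\qquad\rho_{A^1}(N)\le\rho_A(M)$$
for all graded matrices over $\mathbb R^d$. Each value at $x\le y$ of a Jordan filtered rank invariant of [CKK] is some $\rho_A$, and its value at $(x-1,y+1)$ is $\rho_{A^1}$. So $d_E(M,N)_{\mathcal S}\le1$ for every $\mathcal S$. ∎

## 5. Four obstructions

Call two modules *twins* if:

* they have equal pointwise dimensions;
* they have equal Jordan types at all sequences of pairwise disjoint antichains;
* their restrictions to some finite subset are nonisomorphic.

They are *strong twins* if their Jordan types agree for arbitrary slices. By (3), it suffices to compare dimensions and the numbers $\rho_A$, where the columns and rows of $A$ are indexed by disjoint antichains $S,T$ (by disjoint slices, for strong twins). Linear duality takes twins over $P$ to twins over $P^{op}$.

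For a convex set $H$, let $K_H$ be the constant module $K$ on $H$, extended by zero. Call a module *combinatorial* if it has bases such that each structure map sends each basis vector to a basis vector or to $0$.

**Lemma 5.** *Let $H\subseteq P$ be convex. Twins over $H$ give twins over $P$. If the former are combinatorial, the latter can be chosen to be linearizations. The same holds for strong twins.*

*Proof.* Extend by zero. The Jordan type at $(S_i)$ becomes the original Jordan type at $(S_i\cap H)$. This proves the first assertion.

Suppose $M$ is combinatorial, and let ${\uparrow}H$ be the upset generated by $H$. Adjoin a point $*$ to the basis at each element of ${\uparrow}H$. Send $*$ to $*$, and send to $*$ each basis vector that was sent to $0$. The linearization of this functor is $M\oplus K_{{\uparrow}H}$, as the basis consisting of $*$ and the vectors $b-*$ shows. Adding a common summand preserves twins, by additivity and the Krull–Schmidt theorem. ∎

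**Lemma 6 (triangle and star).** *On the four-element poset $o<1,2,3$ there are nonisomorphic linearizations with equal $\rho_A$ for every graded matrix $A$ having at most one column of grade $o$. In particular, they are strong twins.*

*Proof.* Let $B_o=B'_o=\{e_0,e_1,e_2,e_3\}$. Obtain $B_i$ by identifying the two elements of $\{e_1,e_2,e_3\}\setminus\{e_i\}$. Obtain $B'_i$ by identifying $e_0$ with $e_i$. In each linearization, the three maps out of $o$ are surjections $K^4\to K^3$ whose kernels are distinct lines. These lines span a space of dimension $2$ for $B$ and $3$ for $B'$. So the linearizations are nonisomorphic.

The columns of $A$ with grades $1,2,3$ involve only scalar multiples of identity maps, so they contribute equal ranks. Modulo their image, the column of grade $o$, if present, has as kernel either $0$ or the intersection of a subfamily of the three lines. Which case and which subfamily occur depends only on $A$. Such an intersection has dimension $4$, $1$ or $0$ according as the subfamily has zero, one or more members. ∎

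**Lemma 7.** *Let a poset $H$ contain pairwise disjoint nonempty sets $X_1,X_2,C,W$ such that:*

* *$X_1$, $X_2$ and $X_1\cup X_2\cup C$ are downsets, and $W$ is an upset;*
* *every element of $C$ is below every element of $W$;*
* *some $c\in C$ is above some $x_1\in X_1$ and some $x_2\in X_2$.*

*Then both $H$ and $H^{op}$ have combinatorial twins.*

*Proof.* Let $B_z$ be $\{i\}$ on $X_i$, $\{1,2\}$ on $C$, and a point elsewhere. The maps are inclusions or constant maps. Put $E=K[B]$. Let $E'$ and $K'_H$ be the quotients of $E$ and $K_H$ obtained by setting them to zero on $W$. Define
$$M=K_H\oplus E',\qquad N=E\oplus K'_H.$$
Their dimensions agree.

A surjection of modules that is bijective at all row grades of $A$ preserves $\rho_A$. An antichain $T$ of row grades misses $C$ or misses $W$. If it misses $C$, use the surjections $E\to K_H$ and $E'\to K'_H$. If it misses $W$, use $E\to E'$ and $K_H\to K'_H$. In both cases $\rho_A(M)=\rho_A(N)$.

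For $w\in W$, the space $M_{wc}(\operatorname{im}M_{cx_1}\cap\operatorname{im}M_{cx_2})$ is nonzero, while the corresponding space for $N$ is zero. So $M,N$ are combinatorial twins.

Their duals are also combinatorial. In the dual of $E$, take as basis the constant function $1$ on each $B_z$, together with the indicator function of $2$ when $z\in C$. The other summands are treated in the same way. ∎

**Lemma 8.** *Suppose a finite poset $P$ has an induced subposet $Q$ whose Hasse diagram is a cycle with at least two maximal elements. Then $P$ has strong twins that are linearizations.*

*Proof.* No two distinct directed paths in the Hasse diagram of $Q$ have the same endpoints. So any assignment of maps to its edges defines a functor. For each prime $p\ne\operatorname{char}K$, put $\mathbb Z/p$ at every vertex, addition of $1$ on one fixed edge, and the identity on the other edges. Extend this functor to a functor $B_p$ on $P$ by left Kan extension. This leaves its restriction to $Q$ unchanged.

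The monodromy of $K[B_p]$ around $Q$ has characteristic polynomial $X^p-1$. These polynomials are multiplicatively independent, since a primitive $p$-th root of unity is a root of just one of them.

By (3), the dimensions and all Jordan types over $P$ are determined by finitely many additive integer invariants. Their values on the infinitely many modules $K[B_p]$ satisfy a nontrivial integer linear relation. Its positive and negative parts give two disjoint unions of copies of the $B_p$. Their linearizations have equal invariants and different monodromy polynomials. ∎

**Lemma 9.** *Let $H$ consist of a finite chain from $x$ to $v\ne x$ and three further elements $y,q,r$. Suppose the only further relations are $x<y$, $q<v$ and $r<v$. Then $H$ has combinatorial twins.*

*Proof.* Let $B$ equal $\{1,2\}$ along the chain, with $B_q=\{1\}$, $B_r=\{2\}$ and $B_y$ a point. Put
$$M=K_H\oplus K_{H\setminus\{y,q\}}\oplus K_{H\setminus\{y,r\}},\qquad N=K[B]\oplus K_{H\setminus\{y\}}.$$
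Each module is a constant three-dimensional space $V$ along the chain. The spaces at $q,r$ embed as planes $V_q,V_r\subset V$. The space at $y$ is $V/V_y$ for a plane $V_y$. In each module these three planes are distinct. Their common intersection is zero for $M$ and a line for $N$. Thus $M\not\cong N$, but their restrictions to $H\setminus\{v\}$ are isomorphic, as are their restrictions to $H\setminus\{y\}$.

Let $A$ have columns and rows indexed by disjoint antichains $S,T$. Any column at $v$ or $y$ is zero. If the row at $v$ or the row at $y$ is absent or zero, the isomorphic restrictions give $\rho_A(M)=\rho_A(N)$.

Otherwise $T=\{v,y\}$, $x\in S\subseteq\{x,q,r\}$ and $a_{yx}\ne0$. Reading absent entries as zero, we get
$$\rho_A=1+\dim(a_{vx}V_y+a_{vq}V_q+a_{vr}V_r).$$
Any two of the planes span $V$, so this is the same for $M$ and $N$. ∎

## 6. Proofs of Theorems C and D

By restriction to components and Lemma 5, we may assume $P$ is connected. Write $a\lessdot c$ for a cover relation. The lemmas above give twins that are linearizations in each of the following cases.

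1. Some element has three upper covers.
2. Some element has two lower covers and an upper cover.
3. Some element has two upper covers and a lower cover.
4. $P$ has an induced subposet as in Lemma 8.

In case 1, the four elements form a convex set, and Lemmas 5 and 6 apply. In case 2, write $x_1,x_2\lessdot c\lessdot w$. Apply Lemmas 5 and 7 to the convex set $H=[x_1,w]\cup[x_2,w]$, with $X_i=\{x_i\}$, $C=\{c\}$ and $W=\{w\}$. Case 3 is dual, and case 4 is Lemma 8.

**Proof of Theorem C.** Suppose $P$ has no twins. Then cases 1–4 do not occur. By the dual of Lemma 6, no element has three lower covers. So the Hasse diagram has degree at most two, and is a path or a cycle. Since case 4 is excluded, $P$ is a zigzag or a bipath.

Conversely, every module over a zigzag or a bipath is a direct sum of modules $K_I$ with $I$ convex and connected. This is Gabriel's theorem for zigzags, and [AET, Theorem 1.3] covers both cases. By (4) and Auslander's theorem, it suffices to write each $K_I$ as $C_{Z_{T,S}}$ for disjoint antichains $S,T$. Take $S=\min I$.

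* If $S=\{s\}$, take $T=\min({\uparrow}s\setminus I)$.
* If $P$ is a bipath and $|S|>1$, then $S=\{a,b\}$. Connectedness forces $I$ to contain the greatest element $v$. So $K_I$ has the single relation $e_a-e_b$ at $v$. Take $T=\{v\}$ and change the sign of $e_b$.
* If $P$ is a zigzag, $K_I$ has a relation $e_s-e_{s'}$ at the peak between each two consecutive elements $s,s'$ of $S$. It also has a relation $e_s$ at each element outside $I$ covering an element of $I$, where $s$ is the unique element of $S$ below it. Let $T$ be the set of these grades. The path between two elements of $T$ starts downwards from both ends, so $T$ is an antichain. Alternating the signs of the generators gives the matrix $Z_{T,S}$. ∎

**Proof of Theorem D.** Lemma 6 disproves the conjecture. The example is as small as possible, because every connected poset with at most three elements is a zigzag.

*Necessity.* Suppose no two linearizations over $P$ are twins. Then cases 1–4 do not occur, so every element of Hasse degree at least three is maximal. If there is no such element, $P$ is a zigzag or a bipath. Otherwise, choose a maximal element $v$ with at least three lower covers.

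Suppose $v$ is not the greatest element. By connectedness there is a cover $x\lessdot y$ with $x<v$ and $y\not\le v$. Then $x$ has exactly two upper covers and is minimal. Every element strictly above $x$ has at most one upper cover, so $[x,v]$ is a chain. Choose distinct lower covers $q,r$ of $v$ outside this chain.

If $q<y$, then $\{x,q,y,v\}$ is as in case 4; the same holds for $r$. Otherwise $[x,v]\cup\{y,q,r\}$ is a convex copy of the poset in Lemma 9, and Lemma 5 gives twin linearizations. Each alternative is a contradiction.

So $v$ is the greatest element. Every other element has Hasse degree at most two and at most one lower cover. Hence each component of $P\setminus\{v\}$ is a path with a least element, and $P$ is a bouquet.

*Sufficiency.* Zigzags are covered by Theorem C. Let $P$ be a bouquet with greatest element $v$. We claim that each linearization has the form
$$M\cong M'\oplus\bigoplus_WK_W^{\,m_W},\qquad M'_v=0,\tag{9}$$
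where $W$ ranges over the nonempty upsets of $P$.

A functor $B$ is the disjoint union of its fibres over $B_v$, so we may assume $M_v=K$. Then $M$ is given by its restriction to $P\setminus\{v\}$ and a morphism $\varphi$ from that restriction to the constant module. Decompose the restriction into interval modules $K_I$.

If $\varphi$ is nonzero on $K_I$, then $I$ is an upset of its component. After rescaling, $\varphi$ is the inclusion on that summand. In a zigzag with a least element, any two connected upsets are nested or disjoint.

Suppose $\varphi$ is nonzero on two summands with $I\subseteq I'$. Replace $K_I$ by the graph of the negative of the inclusion $K_I\to K_{I'}$. The map $\varphi$ vanishes on this new summand. After finitely many such steps, the summands on which $\varphi\ne0$ have disjoint supports. Together with $M_v$ they form one module $K_W$. This proves (9).

For a nonempty upset $W'$, let $S=\max(P\setminus W')$. An upset $W$ misses $S$ exactly when $W\subseteq W'$. Hence
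$$\dim M_v-\operatorname{mr}_M(S,\{v\})=\sum_{W\subseteq W'}m_W.$$
By induction on $W'$, the invariants determine all the $m_W$. By additivity they then determine the invariants of $M'$. This module is supported on a disjoint union of zigzags, so Theorem C determines it. ∎

Both necessity proofs produce twins. This proves the assertion in the introduction about Jordan types at sequences of antichains.

## 7. The hypotheses of Theorem A

**Proposition 10.** *Let $d\ge2$.*

1. *If $K\ne k$, there are finitely presented strong twins over $\mathbb R^d$. Thus multiranks determine all finitely presented $\mathbb R^d$-modules if and only if $K$ is a prime field.*
2. *Over $\mathbb Z^d$, there are finitely presented linearizations that are strong twins.*
3. *Over $\mathbb R^d$, there are finitely presented linearizations that are twins. So antichain slices do not suffice.*
4. *For $d\ge3$, there are strong twins over $\mathbb R^d$ defined over $k$. So semicontinuity cannot be dropped from the isomorphism statement.*

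*Proof.* (1) Fix four pairwise incomparable points above $0$. For an endomorphism $\Phi$ of $V=K^r$, start with the free module generated by $V\oplus V$ at $0$. At the four points, impose as relations $V\oplus0$, $0\oplus V$, the diagonal, and the graph of $\Phi$, respectively. Call the result $R_\Phi$. An isomorphism $R_\Phi\cong R_\Psi$ respects these subspaces, so it forces $\Phi$ and $\Psi$ to be similar.

If $A$ has entries in $k$, then $\rho_A(R_\Phi)$ is unchanged by extending the field or by applying a field embedding to the entries of $\Phi$. Choose $\lambda\in K\setminus k$. If $\lambda$ is transcendental over $k$, take $\Phi=(\lambda)$ and $\Psi=(\lambda+1)$. These are related by an automorphism of $k(\lambda)$.

If $\lambda$ is algebraic of degree $r\ge2$, take $\Phi=\lambda I_r$, and let $\Psi$ be the companion matrix of its minimal polynomial over $k$. Since $k$ is perfect, $\Psi$ diagonalizes over a splitting field, with the conjugates of $\lambda$ as eigenvalues. In both cases $\Phi$ and $\Psi$ are not similar, and all $\rho_A$ with entries in $k$ agree.

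(2) The box $\{0,1,2\}^2\times\{0\}^{d-2}$ contains the four-element cycle $(0,1),(1,0)<(1,2),(2,1)$. Apply Lemma 8 to the box, and then Lemma 5.

(3) Put $Y=[0,2)^{d-2}$. Apply Lemmas 7 and 5 to $H=([0,3)^2\setminus[0,1)^2)\times[0,3)^{d-2}$, with
$$X_1=[1,2)\times[0,1)\times Y,\qquad X_2=[0,1)\times[1,2)\times Y,$$
$$C=[1,2)^2\times Y,\qquad W=[2,3)^d.$$
The resulting modules vanish outside $[0,\infty)^d$ and are constant on the half-open cells of a finite grid. So they are finitely presented.

(4) Let $H$ be the union of three nonnegative coordinate rays. It is convex. It maps monotonically onto the poset of Lemma 6, with only the origin mapping to $o$. Pull back the two modules of that lemma and extend by zero. A slice contains the origin at most once, so Lemma 6 and (3) apply. ∎

## References

[A] M. Auslander, *Representation theory of finite dimensional algebras*, Contemp. Math. 13 (1982), 27–39.

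[AET] T. Aoki, E. G. Escolar, S. Tada, *Summand-injectivity of interval covers and monotonicity of interval resolution global dimensions*, arXiv:2308.14979.

[AL] H. Asashiba, E. Liu, *Interval multiplicities of persistence modules*, arXiv:2411.11594.

[B] K. Bongartz, *A generalization of a theorem of M. Auslander*, Bull. London Math. Soc. 21 (1989), 255–256.

[BGS] U. Bauer, C. Gusel, L. Scoccola, *A metrically complete and Krull–Schmidt space of multiparameter persistence modules*, arXiv:2603.12049.

[CCS] F. Chazal, W. Crawley-Boevey, V. de Silva, *The observable structure of persistence modules*, Homology Homotopy Appl. 18 (2016), 247–265.

[CKK] C. Chindris, M. H. Kang, D. Kline, *The Jordan type of a multiparameter persistence module*, arXiv:2510.22116.

[KM] W. Kim, S. Moore, *Bigraded Betti numbers and generalized persistence diagrams*, J. Appl. Comput. Topol. 8 (2024).

[R] G.-C. Rota, *On the foundations of combinatorial theory I. Theory of Möbius functions*, Z. Wahrscheinlichkeitstheorie 2 (1964), 340–368.

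[T] A. L. Thomas, *Invariants and metrics for multiparameter persistent homology*, Ph.D. thesis, Duke University, 2019.

[V] O. Vipond, *Local equivalence of metrics for multiparameter persistence modules*, arXiv:2004.11926.
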